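\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\CI}{\mathcal I}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ev}[2]{\langle #1\rangle_{#2}}

\title{An Intrinsic Sign Problem for Emergent Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that fermions emerging from a spin system in three or more dimensions have an intrinsic sign problem. No finite-depth circuit makes the Hamiltonian of the three-dimensional fermionic toric code stoquastic, even with ancillas. Moreover, its phase contains no frustration-free Hamiltonian with stoquastic terms and local topological order, whether or not the terms commute. In five or more dimensions we exclude all stoquastic Hamiltonians in which flux has positive tension, including frustrated and gapless ones. The obstruction is P\'olya's observation that no choice of signs turns the $3\times3$ permanent into the determinant. We convert it into an entropy inequality for non-negative wavefunctions, and reach the regime where it applies by erasing a random forest of spins. Our results need no translation symmetry. They fail in two dimensions, where the graph $K_{3,3}$ does not embed.
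\end{abstract}

\section{Introduction}

A Hamiltonian is \emph{stoquastic} if its off-diagonal entries in a product basis are real and non-positive~\cite{BDOT}. Such Hamiltonians have non-negative ground states and non-negative path integrals. Since the property depends on the basis, it is natural to ask which systems have an \emph{intrinsic sign problem}, one that no local change of basis removes. Following a question of Fisher, Hastings~\cite{Hastings} proved that the double semion phase contains no Hamiltonian made of commuting stoquastic projectors with local topological order. Later work found obstructions in the chiral central charge~\cite{RK,GSR} and in the modular data of anyons~\cite{SGR,Seo}. These results concern two dimensions, and they do not detect Fermi statistics itself. Indeed, the planar toric code is stoquastic and contains a fermion. In three dimensions there is a second $\ZZ_2$ gauge theory, the \emph{fermionic toric code}, whose point charge is a fermion~\cite{LW}. It underlies the local encodings of fermions into qubits~\cite{BK,CK}. To our knowledge, it has remained open whether this model can be made stoquastic.

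This paper shows that it cannot. The proof uses only the algebra of fermion hopping operators, so it applies equally to any system containing such a fermion.

More precisely, we establish three statements. First, in dimension $D\ge3$, a commuting Hamiltonian with exact local topological order and an emergent fermion is never stoquastic. Here only the total Hamiltonian is assumed stoquastic, not its terms. Second, for $D\geq 3$ the same conclusion holds for non-commuting frustration-free Hamiltonians with local topological order, now with stoquasticity imposed on each term. Both statements allow hopping operators with rapidly decaying tails, and so hold throughout the phase. Third, for $D\ge5$ we drop commutativity, frustration-freeness and the gap, and assume only that flux costs energy in proportion to its size. We do not settle the case of general frustrated Hamiltonians in dimensions three and four.

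Our approach starts from six fermions at the vertices of $K_{3,3}$. They can be created along any of the six perfect matchings, and the resulting states differ by the signs in a determinant. If the vacuum is non-negative and has a Markov property, then the phase of each state is a product of one factor per edge, as in a permanent. This is impossible by P\'olya's argument~\cite{Polya}. A ground state need not have the Markov property, but it acquires it once enough spins are erased, and erasure never raises a stoquastic energy term elsewhere. The link between non-negativity and Markov properties was studied in~\cite{Hastings,Lin}, and planarity is the classical condition for removing fermionic signs from dimer sums~\cite{Kasteleyn,Little}. The same hopping algebra was used in~\cite{Zhou} to prove long-range entanglement.

Section~2 proves the entropy inequality. In Section~3 we define emergent fermions and restate the inequality as a lower bound on flux. Section~4 develops erasure and the geometry it needs. The main results are in Section~5, and Section~6 lists what remains open. Appendix~A reviews the fermionic toric code. Appendix~B proves a decay estimate for commuting Hamiltonians. The two halves of the argument meet as follows.

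\[
\begin{tikzcd}[column sep=large]
\text{Stoquastic Hamiltonian}\arrow[r]\arrow[d] & \text{Non-negative ground state}\arrow[d,"\text{erasure}"]\\
\text{Erasure creates little flux}\arrow[d,dash,"\text{contradiction}"'] & \text{Markov property on }K_{3,3}\arrow[dl,"\text{P\'olya}"]\\
\text{Erasure creates flux} &
\end{tikzcd}
\]

\section{The P\'olya Obstruction}

This section concerns an arbitrary finite set of spins. No geometry or Hamiltonian is involved.

\subsection{Preliminaries}

Let $\Lambda$ be a finite set with a copy of $\CC^q$, $q\ge2$, at each site. The product basis is indexed by configurations $z\in\{0,\dots,q-1\}^\Lambda$, and $z_X$ denotes the restriction to $X\subset\Lambda$. A \emph{state} is a unit vector $\psi$. It is \emph{non-negative} if every amplitude $\psi(z)$ is. We write $\ev{O}{\psi}=\langle\psi,O\psi\rangle$.

A state gives a distribution $\mu(z)=|\psi(z)|^2$. Let $S(X\mid X')$ be the conditional Shannon entropy of $z_X$ given $z_{X'}$, with natural logarithms. For disjoint $T$ and $R$, put
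\[
I_\psi(T:R)=S\big(T\mid\Lambda\setminus(T\cup R)\big)-S\big(T\mid\Lambda\setminus T\big).
\]
This is the mutual information of $z_T$ and $z_R$ given all other spins. In particular, it is non-negative and symmetric in $T$ and $R$.

\begin{defn}
A \emph{frame} is a family of subsets $T_{ij}\subset\Lambda$, with $i,j\in\{1,2,3\}$, such that $T_{ij}\cap T_{kl}=\emptyset$ whenever $i\ne k$ and $j\ne l$. We set
\[
R_{ij}=\bigcup_{k\ne i,\ l\ne j}T_{kl},\qquad \CI(\psi)=\sum_{i,j}I_\psi(T_{ij}:R_{ij}).
\]
Given operators $B_{ij}$ and a permutation $\pi\in S_3$, write $B_\pi=B_{1\pi(1)}B_{2\pi(2)}B_{3\pi(3)}$.
\end{defn}

\begin{exmp}
Embed $K_{3,3}$ in space and let $T_{ij}$ be a thin tube around the edge from $i$ to $j$. Then $R_{ij}$ is a tube around the cycle through the other four vertices.
\end{exmp}

\subsection{Main Inequality}

\begin{thm}\label{thm:polya}
Let $\psi$ be a non-negative state, and let $B_{ij}$ be unitaries supported on the sets of a frame. Suppose there is a state $\Phi$ with
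\[
\norm{\sgn(\pi)B_\pi\psi-\Phi}\le\varepsilon\qquad\text{for all }\pi\in S_3.
\]
Then $\varepsilon+\sqrt{\CI(\psi)}\ge 1/6$.
\end{thm}

\begin{proof}
Index the sets by edges $e=(i,j)$, and regard $\pi$ as a set of three edges. Put $C_e=\Lambda\setminus(T_e\cup R_e)$. Fix the conditional distributions $\mu(z_{T_e}\mid z_{C_e})$ once and for all, arbitrarily where they are undefined.

Let $O_\pi=\Lambda\setminus\bigcup_{e\in\pi}T_e$. For $e\in\pi$, the other two sets of $\pi$ lie in $R_e$, so $C_e\subset O_\pi$. Hence
\[
\nu_\pi(z)=\mu(z_{O_\pi})\prod_{e\in\pi}\mu(z_{T_e}\mid z_{C_e})
\]
is a probability distribution. By the chain rule, and since conditioning lowers entropy,
\begin{align*}
D(\mu\|\nu_\pi)&=\sum_{e\in\pi}S(T_e\mid C_e)-S\Big(\bigcup_{e\in\pi}T_e\,\Big|\,O_\pi\Big)\\
&\le\sum_{e\in\pi}\big[S(T_e\mid C_e)-S(T_e\mid\Lambda\setminus T_e)\big]\le\CI(\psi).
\end{align*}
Non-negativity means $\psi=\sqrt\mu$. The standard bound $\norm{\sqrt\mu-\sqrt\nu}^2\le D(\mu\|\nu)$ therefore gives
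\begin{equation}\label{eq:delta}
\norm{\sgn(\pi)B_\pi\sqrt{\nu_\pi}-\Phi}\le\delta:=\varepsilon+\sqrt{\CI(\psi)}.
\end{equation}

Now define
\[
f_e(z)=\sum_t\langle z_{T_e}|B_e|t\rangle\sqrt{\mu(t\mid z_{C_e})},
\]
where $t$ runs over configurations on $T_e$. This function depends on $e$ but not on the matching containing $e$, and
\[
(B_\pi\sqrt{\nu_\pi})(z)=\sqrt{\mu(z_{O_\pi})}\,\prod_{e\in\pi}f_e(z).
\]
Write $f_e=u_e|f_e|$ and $\Phi=v|\Phi|$ with $|u_e|=|v|=1$, and let $u_\pi=\prod_{e\in\pi}u_e$. Then $B_\pi\sqrt{\nu_\pi}$ is $u_\pi$ times a non-negative vector.

For $a\in\CC$, $|u|=1$ and $m\ge0$ we have $\big|u|a|-a\big|\le2|um-a|$. Applying this at each $z$ in~\eqref{eq:delta} yields
\[
\norm{\sgn(\pi)u_\pi-v}_{L^2(|\Phi|^2)}\le2\delta.
\]
Each edge lies in exactly one even and one odd permutation. With $u=\prod_eu_e$, the product of $\sgn(\pi)u_\pi$ over even $\pi$ is thus $u$, while over odd $\pi$ it is $-u$. All factors have modulus one, so both products lie within $6\delta$ of $v^3$ in $L^2(|\Phi|^2)$. Hence $2\le12\delta$.
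\end{proof}

\section{Emergent Fermions}

From now on $\Lambda=(\ZZ/L)^D$, with the $\ell^\infty$ metric and balls $B(x,r)$. Edges and plaquettes are those of the cubic lattice, and chains have coefficients in $\ZZ_2$. We describe fermions by the hopping algebra of~\cite{BK,LW}.

\begin{defn}
A \emph{hopping system} is a family of Hermitian unitaries $A_e$, one for each edge, such that
\begin{equation}\label{eq:algebra}
A_eA_f=(-1)^{|\partial e\cap\partial f|}A_fA_e.
\end{equation}
It includes a choice of sign in $W_p=\pm A_{e_1}A_{e_2}A_{e_3}A_{e_4}$ for each plaquette $p$ with edges $e_1,\dots,e_4$. The \emph{flux} at $p$ is $n_p=(1-W_p)/2$, and the total flux is $N=\sum_pn_p$. A state annihilated by every $n_p$ is \emph{flux-free}.
\end{defn}

By~\eqref{eq:algebra}, each $W_p$ is a Hermitian unitary commuting with every $A_e$. The $n_p$ are therefore commuting projectors. One should think of $A_{xy}$ as the Majorana bilinear $i\gamma_x\gamma_y$.

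\begin{defn}
A hopping system is \emph{$(w,\tau)$-local} if each $A_e$ is within $\tau$, in operator norm, of a unitary supported within distance $w$ of $e$. A family of hopping systems indexed by $L$ is \emph{quasi-local} if each member is $(w,\tau(w))$-local for all $w$, where $\tau$ is independent of $L$ and decays faster than every power.

A family of Hamiltonians \emph{hosts fermions} if, for some quasi-local family of hopping systems, each Hamiltonian has a flux-free ground state.
\end{defn}

\begin{exmp}
The fermionic toric code hosts fermions. So does every Hamiltonian in its phase, and so does its stack with any other system. See Appendix~A.
\end{exmp}

Consider points $u_1,u_2,u_3,v_1,v_2,v_3$ and lattice paths $\gamma_{ij}$ from $u_i$ to $v_j$. The \emph{$w$-tube} of a path is the set of sites within distance $w$ of it. If the nine tubes form a frame, then the six points are distinct. A \emph{filling} is a set $\Sigma$ of plaquettes such that each cycle
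\[
\gamma_{ij}+\gamma_{i1}+\gamma_{11}+\gamma_{1j},\qquad i,j\in\{2,3\},
\]
is the boundary of a subset of $\Sigma$.

\begin{prop}\label{prop:flux}
Take a $(w,\tau)$-local hopping system and paths $\gamma_{ij}$ of length at most $\ell$, with $\ell\tau\le1/300$. Suppose their $w$-tubes form a frame, and let $\Sigma$ be a filling. If $\psi$ is a non-negative state with $\CI(\psi)\le1/400$, then
\[
\sum_{p\in\Sigma}\ev{n_p}{\psi}>\frac1{400}.
\]
\end{prop}

\begin{proof}
Let $G_{ij}$ be the product of the $A_e$ along $\gamma_{ij}$. By~\eqref{eq:algebra}, two of these operators anticommute if their paths share exactly one endpoint, and commute otherwise. They all commute with $\Pi=\prod_{p\in\Sigma}(1-n_p)$.

Since $\Sigma$ is a filling, $G_{i1}G_{11}^{-1}G_{1j}$ equals $G_{ij}$ times a phase and a product of operators $W_p$ with $p\in\Sigma$. Absorb the phase into $G_{ij}$ for $i,j\ge2$. On the range of $\Pi$ we then have $G_{ij}=G_{i1}G_{11}^{-1}G_{1j}$ for all $i,j$, so $G_{ij}G_{kj}^{-1}$ is independent of $j$. For $i\ne k$ and $j\ne l$ it follows that, on this range,
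\[
G_{il}G_{kj}=G_{ij}G_{kj}^{-1}G_{kl}G_{kj}=-G_{ij}G_{kl}.
\]
Thus $G_\pi\Pi=\sgn(\pi)G_{\mathrm{id}}\Pi$.

Replacing each $A_e$ by its local approximation turns $G_{ij}$ into a unitary $B_{ij}$ supported on the tube, and $\norm{B_\pi-G_\pi}\le3\ell\tau\le1/100$. Theorem~\ref{thm:polya} applies with $\Phi=G_{\mathrm{id}}\psi$ and $\varepsilon=2\norm{(1-\Pi)\psi}+1/100$. It gives $\varepsilon\ge1/6-1/20$, whence $\norm{(1-\Pi)\psi}>1/20$. Finally, $1-\Pi\le\sum_{p\in\Sigma}n_p$.
\end{proof}

\section{Erasure}

To use Proposition~\ref{prop:flux} we need a state for which $\CI$ is small. We obtain one from any non-negative state by forgetting some spins.

\subsection{Preliminaries}

\begin{defn}
Let $\psi$ be a non-negative state and $Y\subset\Lambda$. The \emph{erased state} is
\[
\psi^Y(z)=\begin{cases}\sqrt{\mu(z_{\Lambda\setminus Y})},&z_Y=0,\\0,&\text{otherwise.}\end{cases}
\]
\end{defn}

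This operation is not linear. Its key property is a discrete form of the Hoffmann-Ostenhof inequality~\cite{HO}.

\begin{lem}\label{lem:monotone}
If $h$ is stoquastic and supported outside $Y$, then $\ev{h}{\psi^Y}\le\ev{h}{\psi}$.
\end{lem}

\begin{proof}
Write $\psi=\sum_z|z\rangle\otimes\psi_z$, where $z$ runs over configurations outside $Y$. Then
\[
\ev{h}{\psi^Y}-\ev{h}{\psi}=\sum_{z,z'}h(z,z')\big(\norm{\psi_z}\norm{\psi_{z'}}-\langle\psi_z,\psi_{z'}\rangle\big).
\]
The bracket is non-negative and vanishes for $z=z'$.
\end{proof}

\subsection{Random Erasure}

Let $a$ and $b$ be independent random labels. Suppose each pair of labels determines a set $T(a,b)\subset\Lambda$ with at most $V$ sites. Draw independent copies $a_1,a_2,a_3,a'_1,a'_2,\dots$ of $a$ and $b_1,b_2,b_3,b'_1,b'_2,\dots$ of $b$. Put
\[
T_{ij}=T(a_i,b_j),\qquad Y_t=\bigcup_{s\le t}T(a'_s,b'_s),\qquad n=\lceil2\cdot10^5\,V\ln q\rceil.
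\]
Call an outcome \emph{$t$-regular} if the $T_{ij}$ form a frame and are all disjoint from $Y_t$.

The next argument is the chain-rule technique known as pinning or correlation rounding~\cite{Montanari,RT}, with erasure in place of conditioning.

\begin{prop}\label{prop:random}
For every non-negative state $\psi$ there is an integer $0\le t<n$ such that
\[
\Pr\big[\text{the outcome is $t$-regular and }\CI(\psi^{Y_t})>1/400\big]\le1/10.
\]
\end{prop}

\begin{proof}
Let $g(R,Y)=S\big(R\mid\Lambda\setminus(R\cup Y)\big)$, computed in $\psi$. This is non-decreasing in $Y$ and lies between $0$ and $|R|\ln q$. If $T$, $R$ and $Y$ are disjoint, then
\[
I_{\psi^Y}(T:R)=g(R,Y\cup T)-g(R,Y).
\]
Set $g_t=\EE\,g(R_{11},Y_t)$, so that $0\le g_t\le4V\ln q$. Choose $t<n$ with $g_{t+1}-g_t\le4V\ln q/n$.

The sets $T_{ij}$, $R_{ij}$ and $Y_t$ are independent, because they depend on different labels. Hence $(R_{ij},Y_t\cup T_{ij})$ has the same law as $(R_{11},Y_{t+1})$. The non-negative random variable
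\[
\sum_{i,j}\big[g(R_{ij},Y_t\cup T_{ij})-g(R_{ij},Y_t)\big]
\]
therefore has mean at most $36V\ln q/n\le1/4000$. It equals $\CI(\psi^{Y_t})$ on regular outcomes. Markov's inequality finishes the proof.
\end{proof}

\subsection{Complete Bipartite Graphs in Three Dimensions}

The number of tubes to be erased is proportional to their length, so we need many more labels than that. It is known that a three-dimensional grid of side $\ell$ has complete minors of order $\ell^{3/2}$~\cite{Wood}. We give an explicit version with short paths.

\begin{lem}\label{lem:minor}
Let $k\ge1$ and $m=k^3$. The grid $[-k,2k^2+1]^3\cap\ZZ^3$ contains pairwise vertex-disjoint rooted trees $P_1,\dots,P_m,Q_1,\dots,Q_m$ with the following property. For each $a,b$ there is a path $\gamma(a,b)$ of length at most $14k^2$ that starts at the root of $P_a$, runs inside $P_a$, crosses one edge to $Q_b$, and runs inside $Q_b$ to its root.
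\end{lem}

\begin{proof}
Write $a=(x,\alpha)$ and $b=(y,\beta)$, with $1\le x,y\le k^2$ and $1\le\alpha,\beta\le k$. Put $h=2((\alpha-1)k+\beta)$, which determines $\alpha$ and $\beta$. Let $\gamma(a,b)$ consist of the straight segments
\begin{gather*}
(2x+1,-\alpha,0)\to(2x+1,-\alpha,h)\to(2x,-\alpha,h)\to(2x,2y,h)\\
\to(2x,2y,h+1)\to(-\beta,2y,h+1)\to(-\beta,2y+1,h+1)\to(-\beta,2y+1,0).
\end{gather*}
Its length is at most $8k^2+2k+4\le14k^2$. Let $P_a$ be the union over $b$ of the first three segments, and $Q_b$ the union over $a$ of the last three.

Use coordinates $(X,Y,Z)$. Then $P_a$ is a comb, with spine on the line $X=2x+1$, $Y=-\alpha$ and teeth in the plane $X=2x$ at even heights. Likewise $Q_b$ has its spine on $X=-\beta$, $Y=2y+1$ and teeth in the plane $Y=2y$ at odd heights.

A vertex of $P_a$ determines $a$, and a vertex of $Q_b$ determines $b$. The spine of $P_a$ has $Y<0$, while all of $Q_b$ has $Y>0$. The spine of $Q_b$ has $X<0$, while all of $P_a$ has $X>0$. Teeth of the two kinds differ in the parity of $Z$. So the trees are disjoint.
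\end{proof}

\section{The Sign Problem}

We first show that erasing spins in a non-negative state creates flux at a distance. We then show that stoquastic Hamiltonians do not allow this.

\subsection{Erasure Creates Flux}

\begin{thm}\label{thm:erasure}
For $D\ge3$ and $q\ge2$ there is a constant $C$ with the following property. Let $w\ge1$ be an integer, $L\ge Cw^{2D+1}$ and $\eta=C^{-1}w^{-6D-3}$. Fix a $(w,\eta)$-local hopping system. Then for every non-negative state $\psi$ there are a plaquette $p$ and a set $Y$, at distance greater than $w$ from $p$, such that
\[
\ev{n_p}{\psi^Y}>\eta.
\]
\end{thm}

\begin{proof}
Dilate the configuration of Lemma~\ref{lem:minor} by $7w$ and place it in a three-dimensional coordinate subspace of $\Lambda$. Let $T(a,b)$ be the $w$-tube of the dilated path $\gamma(a,b)$, with $a$ and $b$ uniform in $\{1,\dots,m\}$. Each tube has $O(k^2w^D)$ sites, so $n\le C_1k^2w^D$ with $C_1$ depending only on $D$ and $q$. Choose $k=\lceil100C_1w^D\rceil$. Then $m\ge100n$.

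Let $Q$ be a three-dimensional lattice cube whose interior contains the closed $3w$-neighborhoods of all the paths within that subspace. Its side and the path lengths are $O(w^{2D+1})$. For large $C$, the torus is more than twice as wide as $Q$, and the condition $\ell\eta\le1/300$ holds.

Take $t$ from Proposition~\ref{prop:random}. We impose three conditions on the outcome.
\begin{enumerate}
\item The labels $a_1,a_2,a_3$ are distinct and differ from $a'_1,\dots,a'_t$, and similarly for the $b$'s. This fails with probability at most $(6+6n)/m\le0.12$.
\item The pairs $(a'_s,b'_s)$ with $s\le t$ form a forest in $K_{m,m}$. There are at most $m^{2r}$ cycles of length $2r$, each present with probability at most $(n/m^2)^{2r}$. So this fails with probability at most $\sum_{r\ge2}(n/m)^{2r}<0.01$.
\item If the outcome is $t$-regular, then $\CI(\psi^{Y_t})\le1/400$. This fails with probability at most $0.1$.
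\end{enumerate}
Fix an outcome satisfying all three, and put $Y=Y_t$ and $F=\bigcup_{s\le t}\gamma(a'_s,b'_s)$. Paths with different $a$ and different $b$ are at distance at least $7w$. By the first condition the outcome is regular, and the nine paths $\gamma(a_i,b_j)$ are at distance at least $7w$ from $F$. By the second condition and Lemma~\ref{lem:minor}, $F$ is a forest.

Let $\Omega\subset\RR^3$ be the open $3w$-neighborhood of $F$. Since $3w<7w/2$, it deformation retracts onto $F$, so $H_1(\Omega;\ZZ_2)=0$. Alexander duality~\cite[Section~3.3]{Hatcher} gives $H_1(S^3\setminus\Omega;\ZZ_2)=0$. The space $S^3\setminus\Omega$ is obtained from the cubical complex $Q\setminus\Omega$ by attaching a $3$-cell. Hence $H_1(Q\setminus\Omega;\ZZ_2)=0$, and the set $\Sigma$ of all plaquettes of $Q\setminus\Omega$ is a filling.

Proposition~\ref{prop:flux} now gives $\sum_{p\in\Sigma}\ev{n_p}{\psi^Y}>1/400$. There are $O(w^{6D+3})$ plaquettes in $\Sigma$, and each is at distance at least $2w$ from $Y$. One of them has the required flux.
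\end{proof}

\subsection{Main Result}

A Hamiltonian $H=\sum_Xh_X$, with $h_X\ge0$ supported on $X$, is \emph{frustration-free} if its ground energy is zero. Let $\Pi_{x,\rho}$ project onto the common kernel of the terms with $X\subset B(x,\rho)$. We use the standard notion of local topological order~\cite{BHM,MZ} in the following form.

\begin{defn}
A family $H_L$ of frustration-free Hamiltonians has \emph{local topological order} if there is a function $\lambda$, decaying faster than every power, such that the following holds for each $\rho$, all sufficiently large $L$ and all $x$. Any two states in the range of $\Pi_{x,\rho}$ have reduced density matrices on $B(x,\rho/2)$ within trace norm $\lambda(\rho)$. The order is \emph{exact} if $\lambda(\rho)=0$ for large $\rho$.

The family is \emph{commuting} if $H_L=\sum_xP_x$, where the $P_x$ commute, are supported in $B(x,r)$, and have spectrum in $\{0,1,\dots,k_0\}$, with $r$ and $k_0$ independent of $L$.
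\end{defn}

Sums of commuting local projectors are the main example of a commuting family. For these, Lemma~\ref{lem:monotone} has a substitute that does not require the individual terms to be stoquastic.

\begin{prop}\label{prop:decay}
Let $H_L=\sum_xP_x$ be a commuting frustration-free family with exact local topological order. For every $K$ there is a constant $C_K$ such that the following holds for all large $L$. Suppose $H_L$ is stoquastic, and let $\psi$ be a non-negative ground state. If $\rho\ge C_K$ and $Y$ is disjoint from $B(x,C_K\rho)$, then
\[
\sum_{y\in B(x,\rho)}\ev{P_y}{\psi^Y}\le C_K\rho^{-K}.
\]
\end{prop}

\begin{proof}
See Appendix~B.
\end{proof}

\begin{thm}\label{thm:main}
Let $D\ge3$. Let $H_L$ be a frustration-free family, with fixed local dimension, that has local topological order and hosts fermions. Then for all sufficiently large $L$:
\begin{enumerate}
\item the terms of $H_L$ are not all stoquastic;
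\item if the family is commuting and its order is exact, then $H_L$ itself is not stoquastic.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose the relevant statement fails for arbitrarily large $L$. In either case $H_L$ is stoquastic, so the entrywise absolute value of a ground state is a non-negative ground state $\psi$. We will choose $w$ large and then $L$ large. In particular $\tau(w)\le\eta$, and Theorem~\ref{thm:erasure} supplies $p$ and $Y$. Put $\varphi=\psi^Y$, and let $x$ be a corner of $p$.

The operator $W_p$ is within $4\tau(\lfloor\rho/2\rfloor-1)$ of a unitary supported in $B(x,\rho/2)$. Let $\delta=\ev{1-\Pi_{x,\rho}}{\varphi}$. Compare $\varphi$ first with its normalized projection under $\Pi_{x,\rho}$, and then with a flux-free ground state. This gives
\begin{equation}\label{eq:compare}
2\ev{n_p}{\varphi}\le2\sqrt\delta+\lambda(\rho)+8\tau(\lfloor\rho/2\rfloor-1).
\end{equation}

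In the first case take $\rho=w$. By Lemma~\ref{lem:monotone}, each term supported in $B(x,w)$ satisfies $0\le\ev{h_X}{\varphi}\le\ev{h_X}{\psi}=0$. Hence $\delta=0$.

In the second case take $K=12D+7$ and $\rho=\lfloor w/C_K\rfloor$. Since $1-\Pi_{x,\rho}\le\sum_{y\in B(x,\rho)}P_y$, Proposition~\ref{prop:decay} gives $\delta\le C_K\rho^{-K}$.

In both cases the right side of~\eqref{eq:compare} is $o(w^{-6D-3})$. For large $w$ this contradicts $\ev{n_p}{\varphi}>\eta$.
\end{proof}

\begin{cor}\label{cor:ftc}
Let $D\ge3$, and fix a range and a number of ancillas per site. For large $L$, no finite-depth circuit or quantum cellular automaton of that range conjugates the fermionic toric code Hamiltonian, with trivial ancillas added, to a stoquastic matrix.
\end{cor}

\begin{proof}
By Appendix~A, the conjugated Hamiltonians satisfy the hypotheses of the second part of Theorem~\ref{thm:main}.
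\end{proof}

\begin{rmk}
The dimension bound is sharp. The planar toric code has commuting stoquastic terms and exact local topological order, and it hosts fermions~\cite{CKR}.
\end{rmk}

For wavefunctions that are products of local factors, no Hamiltonian is needed. These include Rokhsar--Kivelson states of local classical models, Jastrow states of finite range, and restricted Boltzmann machines with local connections.

\begin{cor}\label{cor:product}
Let $D\ge3$, and let $\psi(z)=\prod_Xf_X(z_X)$ be a state, where the $f_X$ are complex-valued and each $X$ has diameter at most $r$. Take any $(w,0)$-local hopping system, with $w\geq1$ and $L\ge48(w+r)$. Then $\sum_p\ev{n_p}{\psi}>1/400$, where the sum is over the plaquettes of any three-dimensional cube of side $44(w+r)$.
\end{cor}

\begin{proof}
The phases of the $f_X$ define a diagonal unitary. Conjugating by it, we may assume $f_X\ge0$, at the cost of making the hopping system $(w+r,0)$-local. Use Lemma~\ref{lem:minor} with $k=2$, dilated by $4(w+r)$, and choose three labels of each kind. The $(w+r)$-tubes form a frame, and no $X$ meets both $T_{ij}$ and $R_{ij}$. Hence $\CI(\psi)=0$, and Proposition~\ref{prop:flux} applies.
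\end{proof}

\subsection{Frustrated Hamiltonians}

In higher dimensions, the erased tubes occupy much less volume than a flux sheet. A crude energy estimate then suffices.

\begin{thm}\label{thm:high}
For $D\ge5$ and $q\ge2$ there is a constant $C$ with the following property. Let $w\ge1$ be an integer and $L\ge Cw^{2D}$. Fix a $\big(w,1/(300DL)\big)$-local hopping system. Let $H=\sum_Xh_X$ be stoquastic, with ground energy $E_0$ and $\sum_{X\ni x}\norm{h_X}\le J$ for every site $x$. Then there is a state $\varphi$ with
\[
\ev{H}{\varphi}-E_0\le CJL^2w^{2D-2},\qquad\ev{N}{\varphi}\ge C^{-1}L^{D-2}.
\]
\end{thm}

\begin{proof}
Let $\psi$ be a non-negative ground state. For $Y\subset\Lambda$, let $H'$ be the compression of $H$ to $z_Y=0$, tensored with the identity on $Y$. It is stoquastic, and $\norm{H-H'}\le2J|Y|$. Lemma~\ref{lem:monotone} gives
\begin{equation}\label{eq:cost}
\ev{H}{\psi^Y}\le E_0+4J|Y|.
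\end{equation}

Identify $\Lambda$ with the box $\{1,\dots,L\}^D$, and let the labels $a,b$ be uniform points in it. Join them inside the box by changing the coordinates one at a time, in order. Let $T(a,b)$ be the $w$-tube of this path. The path has length at most $DL$, and the tube has at most $V=DL(2w+1)^{D-1}$ sites. Take $t$ from Proposition~\ref{prop:random}. Then $|Y_t|\le nV=O(L^2w^{2D-2})$, so~\eqref{eq:cost} gives the energy bound for every outcome.

A given site lies in $T(a,b)$ only if $D-1$ of its coordinates are each within $w$ of the corresponding coordinate of $a$ or $b$. This has probability $O(w^{D-1}L^{1-D})$. Since $T_{ij}$ is independent of $R_{ij}\cup Y_t$, the outcome is irregular with probability $O(w^{3D-3}L^{3-D})$. For large $C$ this is at most $1/10$.

Let $\Gamma_i$ be the set of $i$-th coordinates of the six points $a_1,a_2,a_3,b_1,b_2,b_3$. Let $\Sigma$ consist of the plaquettes whose $D-2$ transverse coordinates lie in the respective sets $\Gamma_i$. The nine paths lie in the $1$-skeleton of the subdivided box with vertex set $\prod_i\Gamma_i$. That complex is contractible, and its $2$-cells are unions of plaquettes of $\Sigma$. So $\Sigma$ is a filling. It is independent of $Y_t$, and it contains a given plaquette with probability at most $(6/L)^{D-2}$.

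With probability at least $4/5$, Proposition~\ref{prop:flux} applies to $\psi^{Y_t}$. Therefore
\[
\frac1{500}\le\EE\sum_{p\in\Sigma}\ev{n_p}{\psi^{Y_t}}\le\Big(\frac6L\Big)^{D-2}\EE\,\ev{N}{\psi^{Y_t}}.
\]
Some outcome gives the required state $\varphi=\psi^{Y_t}$.
\end{proof}

\begin{cor}\label{cor:tension}
Let $D\ge5$. Let $H_L$ be Hamiltonians with fixed local dimension and with $J$ bounded independently of $L$. Suppose that, for some quasi-local family of hopping systems, flux has positive tension:
\[
H_L-E_0\ge\kappa N-o(L^{D-2})\qquad\text{with }\kappa>0.
\]
Then $H_L$ is not stoquastic for large $L$.
\end{cor}

\begin{proof}
Otherwise apply Theorem~\ref{thm:high} with $w=\lfloor L^{1/(4D)}\rfloor$. The resulting state has excess energy $O(L^{5/2})$ and flux at least $C^{-1}L^{D-2}$. As $D-2\ge3$, this contradicts the tension bound.
\end{proof}

\section{Discussion}

We have shown that Fermi statistics obstructs stoquasticity once space has room for $K_{3,3}$. The obstruction is found inside a ball and does not use the ground state degeneracy on a torus.

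Two stronger statements remain unproved. The first is the extension to all gapped stoquastic Hamiltonians in dimensions three and four. In the proof of Theorem~\ref{thm:high}, erasure costs energy of order $L^2$, while a flux sheet costs $L^{D-2}$, so the comparison fails for $D\le4$. By Theorem~\ref{thm:erasure}, it would suffice to prove an analog of Proposition~\ref{prop:decay} for gapped Hamiltonians. The second is the wavefunction version of Fisher's question for this model, namely that no finite-depth circuit makes a ground state non-negative. Corollary~\ref{cor:product} proves it only for wavefunctions that are products of local factors.

Our results concern stoquasticity, and do not exclude every sign-free algorithm. Some non-stoquastic Hamiltonians have non-negative series expansions~\cite{Shackleton,KH}, and determinantal methods use weights that are not local.

Lastly, $K_{3,3}$ is the first of a family of complexes with a van Kampen obstruction to embedding. It is natural to ask whether the higher members give intrinsic sign problems for fermionic loops and membranes.

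\appendix

\section{The Fermionic Toric Code}

We recall the model in the form of~\cite{BK}. Place a qubit on each edge, and assign the edge $\{x,x+e_i\}$ to the site $x$, so that $q=2^D$. Choose a total order on the edges and define
\[
A_e=X_e\prod_{\substack{f<e\\ f\text{ adjacent to }e}}Z_f,\qquad B_x=\prod_{e\ni x}Z_e.
\]
For two adjacent edges, exactly one of the two operators contains $Z$ on the other edge. Hence~\eqref{eq:algebra} holds, and the system is $(1,0)$-local. The operators $W_p$ and $B_x$ commute. Choose the signs of the $W_p$ so that some state has $W_p=B_x=1$ for all $p$ and $x$. The Hamiltonian is
\[
H=\sum_x\frac{1-B_x}2+\sum_pn_p.
\]
It is commuting and frustration-free, its ground states are flux-free, and $H\ge N$.

Its local topological order is exact. To see this, let $O$ be a Pauli operator supported in a ball. If $O$ anticommutes with a stabilizer, then it compresses to zero on the local ground space. Otherwise its $X$-part is a cycle, which bounds in a slightly larger ball. Multiplying by the corresponding $W_p$ leaves a product of $Z$'s along a locally supported cocycle, and this is a product of nearby $B_x$. In either case $O$ compresses to a scalar, using only stabilizers within a bounded distance of the ball.

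Adding trivial ancillas means adding on-site terms $1-|0\rangle\langle0|$. This preserves all the properties above. So does conjugation by a circuit or quantum cellular automaton of bounded range, with the hopping operators conjugated as well.

More generally, call a family of unitaries $U_L$ \emph{quasi-local} if, for each operator $O$ with support of bounded diameter, $U_LOU_L^\dagger$ is approximated within distance $w$ of that support up to an error $\tau(w)\norm O$, where $\tau$ decays faster than every power. The ground spaces along a smooth, uniformly gapped path of local Hamiltonians are related by such unitaries~\cite{BMNS}. Conjugation by $U_L$ takes the $A_e$ to a quasi-local hopping system, since an approximation to a unitary can be replaced by its unitary polar part at the cost of doubling the error. Thus every Hamiltonian in the phase of the fermionic toric code hosts fermions. Stacking with another system does not affect this.

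\section{Proof of Proposition~\ref{prop:decay}}

The idea is a weighted energy estimate. We show that erasure changes the energy current almost as little as it changes the energy density. Throughout, constants are independent of $L$ and $Y$, and \emph{local} means supported in a ball of bounded radius.

For an operator $O$ and a set $M\subset\Lambda$, let $O_M$ retain the entries $O(z,z')$ for which $z$ and $z'$ differ exactly on $M$. For $M\ne\emptyset$ put
\[
h_M=-H_M=-\sum_x(P_x)_M.
\]
This operator is local, symmetric and of bounded norm, and it vanishes unless $M$ has diameter at most $2r$. Since $H$ is stoquastic, $h_M$ has non-negative entries and $H+h_M$ is stoquastic. We have
\begin{equation}\label{eq:split}
H=\sum_x(P_x)_\emptyset-\sum_{M\ne\emptyset}h_M.
\end{equation}

Write $\psi=\sum_z\varphi(z)|z\rangle\otimes\xi_z$, where $z$ runs over configurations outside $Y$, $\varphi(z)\ge0$, and the $\xi_z$ are non-negative unit vectors. We identify $\varphi$ with $\psi^Y$. For $O$ supported outside $Y$,
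\begin{equation}\label{eq:Delta}
\Delta(O):=\ev{O}{\varphi}-\ev{O}{\psi}=\frac12\sum_{z,z'}O(z,z')\varphi(z)\varphi(z')\norm{\xi_z-\xi_{z'}}^2.
\end{equation}
Put $\delta_M=\Delta(h_M)\ge0$ and $\epsilon_x=\Delta(P_x)=\ev{P_x}{\varphi}\ge0$.

\begin{lem}\label{lem:moments}
Let $O$ be a product of boundedly many operators $h_M$, each supported outside $Y$. Then $O\varphi$ vanishes wherever $\varphi$ does. Each moment of the function $O\varphi/\varphi$ under the distribution $\varphi^2$ is bounded by a constant.
\end{lem}

\begin{proof}
First consider $\psi$ and a single $h=h_M$. As $H+h$ is stoquastic, the Dyson series
\[
e^{-(H+h)+\zeta h}\psi=\sum_{j\ge0}\zeta^jc_j
\]
has non-negative vectors $c_j$ as coefficients. Evaluating it and its derivative at $\zeta=1$ gives
\[
\sum_jc_j=\psi,\qquad\sum_jjc_j=\int_0^1e^{-sH}h\psi\,ds.
\]
Write the last vector as $m\psi$, for a function $m\geq0$. Jensen's inequality gives $e^m\psi\le\sum_je^jc_j$ entrywise. Since $H\ge0$, it follows that $\norm{e^m\psi}\le e^{(e-1)\norm h}$. So $m$ has bounded moments under $\psi^2$.

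The operator $h$ commutes with all but boundedly many $P_x$. Hence $h\psi$ has energies in $\{0,1,\dots,K_0\}$ for a constant $K_0$. For each configuration, the corresponding entry of $e^{-sH}h\psi$ is a non-negative function of $s\in[0,1]$ in the span of $1,e^{-s},\dots,e^{-K_0s}$. On this finite-dimensional space, $|f(0)|\le C\int_0^1|f|$. Thus $h\psi\le Cm\psi$ entrywise.

Now let $z,z'$ be configurations outside $Y$ and $y$ a configuration on $Y$. We have $h(z,z')\psi(z',y)\le Cm(z,y)\psi(z,y)$. Squaring and summing over $y$ gives
\[
h(z,z')\varphi(z')\le C\,\EE[m^2\mid z]^{1/2}\varphi(z).
\]
Each row of $h$ has boundedly many non-zero entries. By Jensen's inequality, $g=h\varphi/\varphi$ therefore has bounded moments.

Finally, suppose $f\ge0$ has bounded moments under $\varphi^2$. For $k\ge1$, Jensen's inequality gives $\big(h(f\varphi)/\varphi\big)^k\le g^{k-1}h(f^k\varphi)/\varphi$. The mean of the right side is at most $\norm h\norm{g^{k-1}\varphi}\norm{f^k\varphi}$. The lemma follows by induction on the number of factors.
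\end{proof}

\begin{lem}\label{lem:holder}
Fix $0<\theta<1$. Let $O$ be a product of boundedly many terms of~\eqref{eq:split}, each supported outside $Y$. Let $h_{M_1},\dots,h_{M_k}$ be its off-diagonal factors. Then
\[
|\Delta(O)|\le C\big(\delta_{M_1}+\dots+\delta_{M_k}\big)^\theta.
\]
\end{lem}

\begin{proof}
The entries of $O$ are bounded in modulus by a constant times those of $h_{M_1}\cdots h_{M_k}$. Expand this product in~\eqref{eq:Delta} as a sum over paths $z_0,\dots,z_k$, and use
\[
\norm{\xi_{z_0}-\xi_{z_k}}^2\le k\sum_i\norm{\xi_{z_{i-1}}-\xi_{z_i}}^2.
\]
Up to a constant, the $i$-th summand contributes
\[
\sum_{z,z'}h_{M_i}(z,z')\varphi(z)\varphi(z')\,f(z)f'(z')\norm{\xi_z-\xi_{z'}}^2,
\]
where $f\varphi=h_{M_{i-1}}\cdots h_{M_1}\varphi$ and $f'\varphi=h_{M_{i+1}}\cdots h_{M_k}\varphi$. Let $s=1/(1-\theta)$. H\"older's inequality for the measure $h_{M_i}(z,z')\varphi(z)\varphi(z')$ bounds this contribution by
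\[
C\delta_{M_i}^\theta\,\langle f^s\varphi,\,h_{M_i}f'^s\varphi\rangle^{1-\theta}.
\]
The last factor is bounded by Lemma~\ref{lem:moments}.
\end{proof}

Next, define the time average $\overline O=\frac1{2\pi}\int_0^{2\pi}e^{itH}Oe^{-itH}dt$. If $O$ is local, only the boundedly many $P_x$ meeting its support contribute. So $\overline O$ is local, and $O$ is a sum of eigenvectors of $\ad_H=[H,\cdot\,]$ with integer eigenvalues of modulus at most a constant $K_1$. Consequently
\begin{equation}\label{eq:average}
\overline O=\prod_{k=1}^{K_1}\Big(1-\frac{\ad_H^2}{k^2}\Big)O=O-\mathcal P(\ad_H)[H,O]
\end{equation}
for a fixed polynomial $\mathcal P$. By linearity, this holds for sums of local operators as well.

\begin{lem}\label{lem:average}
If $O$ is local and far enough from $Y$, then $|\Delta(\overline O)|\le C\norm O\sum_x\epsilon_x$, where the sum is over sites within a bounded distance of the support of $O$.
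\end{lem}

\begin{proof}
Let $\Pi=\Pi_{x,\rho_0}$, where $x$ is in the support of $O$ and $\rho_0$ is a large constant. The operator $\overline O$ commutes with the sum of the terms meeting the support of $O$, and with every other term. Hence it commutes with $\Pi$. Exact local topological order gives $\Pi\overline O\Pi=c\Pi$ with $c=\ev{\overline O}{\psi}$. Therefore $|\Delta(\overline O)|\le2\norm O\ev{1-\Pi}{\varphi}$, and $1-\Pi$ is at most the sum of the nearby $P_x$.
\end{proof}

We can now prove the proposition. Fix $x_0$, and let $\rho$ be large with $B(x_0,2\rho)$ disjoint from $Y$. Put
\[
E(\rho)=\sum_{x\in B(x_0,\rho)}\epsilon_x+\sum_{M\subset B(x_0,\rho)}\delta_M.
\]
Let $\chi:\Lambda\to[0,1]$ equal $1$ on $B(x_0,\rho)$, vanish outside $B(x_0,3\rho/2)$, and have Lipschitz constant $O(1/\rho)$. Let $\chi_M$ be its value at a chosen point of $M$. Consider the weighted Hamiltonian
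\[
G=\sum_x\chi(x)(P_x)_\emptyset-\sum_{M\neq\emptyset}\chi_Mh_M.
\]
We compute $\Delta(\overline G)$ in two ways.

First, $G=\sum_x\chi(x)P_x+\sum_xJ_x$, where $J_x=\sum_{M\ne\emptyset}(\chi_M-\chi(x))(P_x)_M$ is local and has norm $O(1/\rho)$. Since $\overline{P_x}=P_x$,
\[
\Delta(\overline G)=\sum_x\chi(x)\epsilon_x+\sum_x\Delta(\overline{J_x}).
\]
Second, by~\eqref{eq:Delta} and~\eqref{eq:average},
\[
\Delta(\overline G)=-\sum_M\chi_M\delta_M-\Delta\big(\mathcal P(\ad_H)[H,G]\big).
\]
Write~\eqref{eq:split} as $H=\sum_\alpha t_\alpha$, so that $G=\sum_\alpha\chi_\alpha t_\alpha$. Then
\[
[H,G]=\frac12\sum_{\alpha,\beta}(\chi_\beta-\chi_\alpha)[t_\alpha,t_\beta].
\]
Only overlapping pairs contribute, and their coefficients are $O(1/\rho)$. Each $\mathcal P(\ad_H)[t_\alpha,t_\beta]$ is a bounded combination of products of boundedly many nearby terms. For large $\rho$, everything involved lies in $B(x_0,2\rho)$.

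Equate the two expressions and apply Lemmas~\ref{lem:holder} and~\ref{lem:average}. Summing over $O(\rho^D)$ locations, and using the concavity of $s\mapsto s^\theta$, we obtain
\[
E(\rho)\le\frac C\rho\Big(E(2\rho)+\rho^{D(1-\theta)}E(2\rho)^\theta\Big).
\]
We also have the trivial bound $E(2\rho)\le C\rho^D$. Choose $\theta$ with $D(1-\theta)\le1/2$ and $1/(2(1-\theta))>K$. Then
\[
E(\rho)\le C\rho^{-1/2}E(2\rho)^\theta.
\]
Starting from the trivial bound at radius $2^j\rho$ and iterating $j$ times gives $E(\rho)\le C_j\rho^{-\beta_j}$, provided $B(x_0,2^{j+1}\rho)$ is disjoint from $Y$. Here $\beta_0=-D$ and $\beta_{j+1}=\theta\beta_j+1/2$. The exponents converge to $1/(2(1-\theta))>K$, so a fixed $j$ suffices. \qed

\end{document}
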